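\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[bookmarks=true]{hyperref}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the Scheme Structure of the Multiplicity Loci\\ of Graph Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
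\maketitle

\begin{abstract}
Patterson proved that on a graph or configuration hypersurface, the points of multiplicity greater than $k$ and the points of corank greater than $k$ form the same set. We compare the two schemes. For every $k$, we express the square of the ideal of minors, up to integral closure, in terms of the ideals of derivatives. This gives the optimal uniform exponent in Patterson's theorem. Outside characteristic two, we show that the two schemes agree at all of their generic points when $k\leq 4$, and that for every $k\geq 5$ this fails for some planar graph.
\end{abstract}

\section{Introduction}
Attach a variable $A_e$ to each edge of a connected graph $G$ with edge set $E$. The graph hypersurface of $G$ is defined by
\[
\Psi_G(A)=\sum_{T}\prod_{e\notin T}A_e,
\]
where $T$ runs over the spanning trees. Bloch, Esnault, and Kreimer~\cite{BEK} studied $\Psi_G$ as the determinant of the form $B=\sum_e A_eX_e^2$ on $H_1(G,K)\subseteq K^E$. Here $K$ is a field and the $X_e$ are the coordinates of $K^E$. Any subspace $W\subseteq K^E$, called a \emph{configuration}, gives a form $B$, a polynomial $\Psi=\det B$, and a hypersurface $X_W$ in the same way. Patterson~\cite{Pat} showed that the second graph polynomial with scalar momenta is also of this kind.

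Let $m=\dim W$. Write $J_k$ for the ideal generated by the derivatives of $\Psi$ of order at most $k$, and $M_k$ for the ideal generated by the minors of $B$ of size $m-k$. The main theorem of~\cite{Pat} says, in characteristic zero, that the multiplicity of $X_W$ at a point is the corank of $B$ there. Equivalently,
\begin{equation}\label{eq:patterson}
\sqrt{J_k}=\sqrt{M_k}\qquad(1\leq k\leq m-1).
\end{equation}
Patterson notes that this does not identify the two loci as schemes, and he leaves open whether $J_k$ is radical.

Denham, Schulze, and Walther~\cite{DSW} treated these questions for $k=1$. They proved that $M_1$ is radical and that $J_1$ need not be. Outside characteristic two, they proved that $J_1=M_1$ at the generic point of every component. More recently, Bath, Denham, Schulze, and Walther~\cite{BDSW} determined the normalized Nash blow-up of $X_W$, which again concerns first derivatives. We know of no comparison of $J_k$ and $M_k$ beyond~\eqref{eq:patterson} for $k\geq2$.

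Our first main result, Theorem~\ref{T:closure}, strengthens~\eqref{eq:patterson} to
\begin{equation}\label{eq:main}
\overline{M_k^2}=\overline{J_k^2+J_{k-1}J_{k+1}}
\end{equation}
for all $k$ and over all fields. The bar denotes integral closure. In particular,
\[
J_k\subseteq M_k\qquad\text{and}\qquad M_k^2\subseteq\overline{J_k}.
\]
Proposition~\ref{P:optimal} shows that the second inclusion is optimal for each $k$, already among graphs. The exponent $2$ cannot be lowered to any smaller rational number. In characteristic zero, no uniform exponent at all will do if the bar is removed.

The second main result, Theorem~\ref{T:range}, determines how far the generic statements of~\cite{DSW} extend. Outside characteristic two, $J_k=M_k$ at every generic point for $k\leq4$, so the two schemes define the same cycle. For each $k\geq5$, there is a planar graph for which the cycles differ. The gap can be exponential: for $k=3s-1$, we find a component along which the lengths are $2^s$ and $s+1$. For each $k\geq2$, there is also a planar graph for which neither scheme is generically reduced. The proofs rest on Theorem~\ref{T:local}, an exact criterion for $J_k=M_k$ at a point of corank $k+1$.

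Some of the ingredients are classical. For $k=1$, formula~\eqref{eq:main} follows from Dodgson's identity, which expresses $\partial_e\Psi\,\partial_f\Psi-\Psi\,\partial_e\partial_f\Psi$ as the square of an element of $M_1$. Thus the formula is new only for $k\geq2$. Lemma~\ref{L:gaps} is a form of the old fact that if all principal minors of two consecutive sizes of a symmetric matrix vanish, then so do all larger ones; see~\cite{BDOD}. Valuations of principal minors are studied from another point of view in~\cite{CCLV}. Conca and Welker~\cite{CW} found nonradical ideals in the closely related setting of orthogonal representations and sparse symmetric matrices. The point of our nonreduced examples is that they begin at $k=2$, the first value allowed by~\cite{DSW}.

Section~\ref{S:forms} contains the linear algebra. Section~\ref{S:configurations} introduces the two ideals and a local normal form for $B$. The main theorems are proved in Section~\ref{S:singularities}, and Section~\ref{S:conclusion} records what is left open.

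\section{Symmetric Bilinear Forms}\label{S:forms}
After fixing notation, we prove one lemma for each main result. Lemma~\ref{L:gaps} leads to Theorem~\ref{T:closure}, and Lemma~\ref{L:elementary} leads to Theorem~\ref{T:range}.

\subsection{Notation and Basic Facts}\label{S:notation}
Let $B$ be a symmetric bilinear form on a free module of rank $m$ over a commutative ring. For a linear form $\xi$, let $\xi^2$ denote the bilinear form $\xi\otimes\xi$. Suppose that $\xi_e$, $e\in E$, are linear forms, and let $\Xi$ be their $E\times m$ matrix in some basis. Laplace's expansion of the determinant of a sum and the Cauchy--Binet formula show that $\det(B+\sum_e y_e\xi_e^2)$ has degree at most one in each $y_e$. They also show that the coefficient of $y^F=\prod_{e\in F}y_e$ is
\begin{equation}\label{eq:expansion}
\sum_{\abs I=\abs{I'}=\abs F}(-1)^{\sum I+\sum I'}\det\Xi_{F,I}\,\det\Xi_{F,I'}\,\det B_{I^c,I'^c}.
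\end{equation}

Now let the ring be a local ring $(\cO,\fm)$. Let $R$ be the radical of $B$ modulo $\fm$, and let $r=\dim R$. Lifting a complement of $R$ and taking its orthogonal complement gives a \emph{splitting}
\begin{equation}\label{eq:splitting}
B=S\perp U.
\end{equation}
Here $U$ is invertible, $S$ is an $r\times r$ matrix with entries in $\fm$, and the summand carrying $S$ reduces to $R$. The minors of $B$ of size $m-k$ generate the same ideal as the minors of $S$ of size $r-k$. This is the unit ideal if $k\geq r$.

If $\cO$ is a discrete valuation ring with uniformizer $\pi$, we can divide $S$ by a power of $\pi$ and repeat. Thus $B$ is an orthogonal sum of forms $\pi^\lambda U_\lambda$ with $U_\lambda$ invertible and $0\leq\lambda\leq\infty$, where $\pi^\infty=0$.

\subsection{Two Lemmas}
\begin{lemma}[No Two Consecutive Gaps]\label{L:gaps}
Let $C$ be a symmetric bilinear form of corank $s$ on a vector space $V$ of dimension $t$. Suppose that the linear forms $\xi_e$, $e\in E$, span the dual of $V$. Let $P_j$ be the part of degree $j$ of
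\[
P(y)=\det\Big(C+\sum_e y_e\xi_e^2\Big).
\]
Then $P_s\neq0$ and $P_t\neq0$. For $s\leq j<t$, at least one of $P_j$ and $P_{j+1}$ is nonzero.
\end{lemma}
\begin{proof}
Call $F\subseteq E$ \emph{good} if the $\xi_e$, $e\in F$, are independent and $C$ is nondegenerate on their common kernel $V_F$. Taking these $\xi_e$ as the first coordinates in~\eqref{eq:expansion} shows that $P_{\abs F}\neq0$ for a good set $F$. There is a good set of size $s$: choose $F$ so that the $\xi_e$, $e\in F$, restrict to a basis of the dual of $\rad C$.

It suffices to enlarge a good set $F$ with $\abs F<t$ by one or two elements. Write $\xi_e|_{V_F}=C(n_e,\cdot)$ with $n_e\in V_F$. The $n_e$ span the nonzero space $V_F$. If some $C(n_e,n_e)\neq0$, then the orthogonal complement of $n_e$ in $V_F$ is nondegenerate, so $F\cup\{e\}$ is good. Otherwise, all $n_e$ are isotropic and $C(n_e,n_f)\neq0$ for some $e,f$. These two vectors span a nondegenerate plane, so $F\cup\{e,f\}$ is good.
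\end{proof}

\begin{definition}[Blocks]
Let $\kappa$ be a field. A nonzero subspace $R\subseteq\kappa^E$ is \emph{connected} if it is not the direct sum of two nonzero subspaces with disjoint supports. Every $R$ is a direct sum of connected subspaces with pairwise disjoint supports, called its \emph{blocks}. A nonzero vector of $R$ with minimal support is \emph{elementary}.
\end{definition}
An elementary vector lies in a single block. A nonzero vector is elementary if and only if it spans $R\cap\kappa^{E-F}$ for some $F$. In that case $F$ can be chosen with $\dim R-1$ elements.

\begin{lemma}[Squares of Elementary Vectors]\label{L:elementary}
Suppose that $\kappa$ does not have characteristic two. Let $b$ be a symmetric bilinear map from $R\times R$ to a vector space. The values $b(w,w)$ on elementary vectors span the same subspace as the values $b(w,w')$ with $w$ and $w'$ in a common block.
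\end{lemma}
\begin{proof}
We may assume that $R$ is connected. Passing to a quotient of the target, we may also assume that $b(w,w)=0$ for all elementary $w$. We must show that $b=0$.

Take a basis of $R$ in reduced echelon form. Its members are elementary. Join two of them when their supports meet. The resulting graph is connected because $R$ is. We prove that $b$ vanishes on each pair of basis vectors by induction on their distance $d$. The case $d=0$ holds by assumption.

Let $w_0,\dots,w_d$ be a shortest path with $d\geq1$, and choose $e_l$ in the supports of both $w_{l-1}$ and $w_l$. The path has no chords, so $e_l$ lies in the support of no other $w_i$. The span of the path is cut out in $R$ by the remaining pivot coordinates. Within this span, the coordinates $e_1,\dots,e_d$ vanish exactly on a line. That line is spanned by a vector $w=\sum c_lw_l$ with every $c_l\neq0$. Hence $w$ is elementary, and the inductive hypothesis gives
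\[
0=b(w,w)=2c_0c_d\,b(w_0,w_d).\qedhere
\]
\end{proof}

\section{Configurations}\label{S:configurations}
All of our ideals are homogeneous, and we work in the affine space $K^E$. An equality of ideals \emph{at} a point means an equality in the local ring of that point.

\subsection{Derivatives and Minors}
Let $W\subseteq K^E$ be a configuration of dimension $m\geq1$. Put $B=\sum_eA_eX_e^2|_W$ and $\Psi=\det B$. For $F\subseteq E$, let $\partial_F=\prod_{e\in F}\partial/\partial A_e$. Since $\Psi$ has degree at most one in each variable,
\begin{equation}\label{eq:taylor}
\det\Big(B+\sum_ey_eX_e^2\Big)=\Psi(A+y)=\sum_{F\subseteq E}\partial_F\Psi(A)\,y^F.
\end{equation}

\begin{definition}[The Two Ideals]
For $0\leq k\leq m$, define ideals of $K[A]$ by
\[
J_k=\big\langle\partial_F\Psi\ \big|\ \abs F\leq k\big\rangle,\qquad
M_k=\big\langle\text{minors of $B$ of size $m-k$}\big\rangle.
\]
\end{definition}
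Their zero sets are the cones over the loci called $\Sing_{\geq k}X_W$ and $D_{m-k-1}$ in~\cite{Pat}. Both chains of ideals increase with $k$ and end in the unit ideal. By~\eqref{eq:expansion} and~\eqref{eq:taylor}, $J_k\subseteq M_k$.

We record the effect of replacing $W$ by $W\oplus K$, with a new variable $A_0$. For a graph, this operation adds a loop. The new polynomial is $A_0\Psi$, and the new ideals are
\begin{equation}\label{eq:loop}
J'_{k+1}=J_k+A_0J_{k+1},\qquad M'_{k+1}=M_k+A_0M_{k+1}.
\end{equation}

The following result is used only in Propositions~\ref{P:optimal}(2), \ref{P:recover}, and~\ref{P:allk}.
\begin{theorem}[\cite{DSW}, Main Theorem]\label{T:DSW}
For every configuration, $M_1=\sqrt{J_1}$. If $W$ is connected and $m\geq2$, then $M_1$ defines a Cohen--Macaulay scheme of codimension three.
\end{theorem}

\subsection{A Local Normal Form}\label{S:normal}
In this subsection, $K$ is algebraically closed. Let $a\in K^E$, and suppose that $R=\rad B(a)$ has dimension $r\geq1$. Choose $F\subseteq E$ so that the $X_f$, $f\in F$, restrict to a basis of the dual of $R$. Then $W^{E-F}=W\cap K^{E-F}$ is a complement of $R$. Let $\Omega$ be the open neighborhood of $a$ on which $B$ is nondegenerate on $W^{E-F}$.

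For $x\in\Omega$ and $f\in F$, let $w_f(x)$ be the unique vector of $W$ that is $B(x)$-orthogonal to $W^{E-F}$ and satisfies $X_g(w_f(x))=\delta_{fg}$ for all $g\in F$. These vectors depend regularly on $x$. They give a splitting~\eqref{eq:splitting} with $S_{fg}=B(w_f,w_g)$.

\begin{lemma}[Normalized Splitting]\label{L:normal}
With this notation, the following hold.
\begin{enumerate}
\item Row $f$ of $S(x)$ vanishes if and only if $\rad B(x)$ contains a vector $w$ with $X_g(w)=\delta_{fg}$ for all $g\in F$. In that case $w=w_f(x)$.
\item The matrix $S-\diag(A_f)_{f\in F}$ does not involve the variables $A_f$, $f\in F$.
\item The differential of $S_{fg}$ at $a$ is $\sum_eX_e(w_f(a))X_e(w_g(a))\,dA_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the uniqueness of $w_f(x)$, because $W^{E-F}$ and the $w_g(x)$ span $W$. For (2), the conditions defining $w_f$ do not involve the variables indexed by $F$, and
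\[
S_{fg}=\delta_{fg}A_f+\sum_{e\notin F}A_eX_e(w_f)X_e(w_g).
\]
Part (3) is the product rule. The terms containing $dw_f$ or $dw_g$ vanish because $w_g(a)$ and $w_f(a)$ lie in $R$.
\end{proof}
Each $w_f(a)$ is elementary. Therefore these vectors form a union of bases of the blocks of $R$.

\subsection{Graph Configurations}
The ideals $J_k$ and $M_k$ \emph{of a graph} $G$ are those of $H_1(G,K)$. It is easier to compute with the cut space $\Cut(H)\subseteq K^{E(H)}$ of a connected oriented graph $H$. This is the space of functions $\varphi$ on the vertices, modulo constants, embedded by taking differences along the edges. Its quadratic form is
\[
B(\varphi)=\sum_{e=uv}A_e\big(\varphi(u)-\varphi(v)\big)^2.
\]
If $H$ is a plane graph with dual $G$, then $\Cut(H)=H_1(G,K)$ for suitable orientations. So the cut space of a planar graph gives the graph hypersurface of a planar graph.

\section{Singularities of Configuration Hypersurfaces}\label{S:singularities}
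We compare $J_k$ and $M_k$ along arcs in Section~\ref{S:closure}, at a given point in Section~\ref{S:local}, and at generic points in Section~\ref{S:generic}.

\subsection{The Correspondence up to Integral Closure}\label{S:closure}
We use the valuative criterion~\cite[\S6.8]{HS}. A polynomial $f$ lies in the integral closure of an ideal $I\subseteq K[A]$ if and only if $f(a)\in I(a)$ for every discrete valuation ring $\cO\supseteq K$ and every $a\in\cO^E$. Here $I(a)$ is the ideal of $\cO$ generated by the values at $a$ of the elements of $I$.

\begin{theorem}[Derivatives Determine Minors]\label{T:closure}
Let $W$ be a configuration of dimension $m$ over any field. For $1\leq k\leq m-1$,
\[
\overline{M_k^2}=\overline{J_k^2+J_{k-1}J_{k+1}}.
\]
In particular, $J_k\subseteq M_k$ and $M_k^2\subseteq\overline{J_k}$.
\end{theorem}
The proof computes the elementary divisors of $B$ along an arc from the derivatives of $\Psi$. For a constant arc, this amounts to computing the corank, as in~\eqref{eq:patterson}.

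\begin{lemma}[Elementary Divisors Along an Arc]\label{L:arc}
Let $\cO\supseteq K$ be a discrete valuation ring with valuation $v$, and let $a\in\cO^E$. For $0\leq j\leq m$, put
\[
h_j=v(M_j(a)),\qquad p_j=\min_{\abs F=j}v(\partial_F\Psi(a)).
\]
Then for $1\leq k\leq m-1$,
\[
2h_k\leq h_{k-1}+h_{k+1}\qquad\text{and}\qquad 2h_k=\min\{2p_k,\ p_{k-1}+p_{k+1}\}.
\]
\end{lemma}
\begin{proof}
Let $\infty\geq\lambda_1\geq\dots\geq\lambda_m\geq0$ be the valuations of the elementary divisors of $B(a)$. Then $h_j=\lambda_{j+1}+\dots+\lambda_m$, which gives the first assertion. Since $p_j\geq h_j$, the minimum is at least $2h_k$. It remains to prove the reverse inequality when $\lambda=\lambda_{k+1}$ is finite.

Let $s$ be the number of $\lambda_i>\lambda$, and let $t$ be the number of $\lambda_i\geq\lambda$. Then $s\leq k<t$, and
\begin{equation}\label{eq:linear}
h_j=(t-j)\lambda+h_t\qquad(s\leq j\leq t).
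\end{equation}
Grouping the summands found in Section~\ref{S:notation} gives $B(a)=\pi^\lambda C\perp B'$. The matrix $C$ has size $t$, and its reduction $\bar C$ modulo $\pi$ has corank $s$. The matrix $B'$ satisfies $v(\det B')=h_t$, and $\pi^\lambda B'^{-1}$ has entries in $\pi\cO$.

Write $\sum y_eX_e^2$ as a block matrix $(N_{ij})$ for this decomposition. Then
\[
\begin{pmatrix}\pi^{-\lambda}&0\\0&B'^{-1}\end{pmatrix}B(a+\pi^\lambda y)
\equiv\begin{pmatrix}C+N_{11}&N_{12}\\0&1\end{pmatrix}\pmod\pi .
\]
Take determinants. The polynomial $\pi^{-t\lambda-h_t}\Psi(a+\pi^\lambda y)$ has coefficients in $\cO$, and it reduces to a nonzero multiple of
\[
P(y)=\det\Big(\bar C+\sum_e y_e\xi_e^2\Big).
\]
Here the $\xi_e$ are the coordinates $X_e$, restricted to the first summand and reduced modulo $\pi$. That summand reduces to a subspace of $(\cO/\pi)^E$, so the $\xi_e$ span its dual.

By~\eqref{eq:taylor} and~\eqref{eq:linear}, for $s\leq j\leq t$ we have $P_j\neq0$ if and only if $p_j=h_j$. If $P_k\neq0$, we are done. Otherwise, Lemma~\ref{L:gaps} shows that $s<k<t$ and that $P_{k-1}$ and $P_{k+1}$ are nonzero. Then $p_{k-1}+p_{k+1}=h_{k-1}+h_{k+1}=2h_k$ by~\eqref{eq:linear}.
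\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closure}]
Along any arc, $h_j\leq v(J_j(a))\leq p_j$. By Lemma~\ref{L:arc}, the ideal $J_k^2+J_{k-1}J_{k+1}$ therefore has valuation $2h_k$, as does $M_k^2$. The valuative criterion gives the formula. The last assertion follows because $J_k^2+J_{k-1}J_{k+1}\subseteq J_k$.
\end{proof}

\begin{proposition}[Optimality]\label{P:optimal}
Fix $k\geq1$.
\begin{enumerate}
\item If $c$ and $d$ are positive integers with $c<2d$, then there is a planar graph with $M_k^c\nsubseteq\overline{J_k^d}$.
\item If $K$ has characteristic zero, then for every $N\geq1$ there is a graph with $M_k^N\nsubseteq J_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Add $k-1$ loops to a graph and set their variables to zero. By~\eqref{eq:loop}, this maps the new $J_k$ and $M_k$ onto the old $J_1$ and $M_1$. So we may assume that $k=1$.

(1) Let $H$ be the planar graph formed by a path $u_0,\dots,u_N$, $N\geq2$, and a vertex joined to all the $u_i$. On $\Cut(H)$, normalize $\varphi$ to vanish at that vertex. Then $B$ is tridiagonal. Its diagonal entries $d_0,\dots,d_N$ and its off-diagonal entries $b_1,\dots,b_N$ are linear coordinates on $K^E$.

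Let $\Delta$ be the principal minor on $u_1,\dots,u_{N-1}$. Where $\Delta\neq0$, the Schur complement of this block is
\[
\begin{pmatrix}x&g\\g&y\end{pmatrix},\qquad g=\pm\frac{b_1\cdots b_N}{\Delta},
\]
and $x-d_0$ and $y-d_N$ do not involve $d_0$ or $d_N$. On this open set, $\Psi=\Delta(xy-g^2)$ and $M_1=\langle x,y,g\rangle$.

Define an arc over $K[[\pi]]$ by $b_i=\pi$ and $d_1=\dots=d_{N-1}=1$, with $d_0$ and $d_N$ chosen so that $x=y=0$. Along it, $\Delta$ is a unit, $g$ has valuation $N$, and the first derivatives of $g$ have valuation at least $N-1$. Thus $v(M_1)=N$ and $v(J_1)\geq2N-1$. For large $N$, we have $cN<d(2N-1)$.

(2) Let $n=2N-1$. Let $H$ be the complete bipartite graph $K_{n,n+1}$ together with a vertex joined to all the others. With the same normalization, the form on $\Cut(H)$ is
\[
B=\begin{pmatrix}D&Y\\Y^T&D'\end{pmatrix},
\]
where $D$ and $D'$ are diagonal and $Y$ is $n\times(n+1)$. The entries of $Y$ and the diagonal entries of $B$ are linear coordinates. So $J_1$ is generated by $\Psi$ and the cofactors at these positions.

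Set $D=D'=0$, and let $\Delta_1,\dots,\Delta_{2N}$ be the maximal minors of $Y$. Then $\Psi$ vanishes, as does every cofactor outside the lower right block. The cofactors in that block become $\pm\Delta_i\Delta_j$. Hence $M_1^N\subseteq J_1$ would imply
\[
\Delta_1\cdots\Delta_{2N}\in\langle\Delta_1^2,\dots,\Delta_{2N}^2\rangle\quad\text{in }K[Y].
\]
The $\Delta_i$ are algebraically independent and generate the ring of $SL_n$-invariants of $K[Y]$; see~\cite{Pro}. Applying the Reynolds operator gives the same membership in the polynomial ring $K[\Delta_1,\dots,\Delta_{2N}]$, which is impossible. This proves the claim for $\Cut(H)$.

Since $H$ need not be planar, one more step is required. Let $G$ be obtained by replacing each edge $e$ of $H$ by two parallel edges $e'$ and $e''$. The map
\[
\rho(A)=\big(1/A_{e'}+1/A_{e''}\big)_{e\in E(H)}
\]
from the coordinate torus of $K^{E(G)}$ to $K^{E(H)}$ is a smooth surjective morphism. By the matrix-tree theorem, $\Psi_G$ is a unit times $\rho^*\Psi$ on the torus. The chain rule gives $J_1(G)=\rho^*J_1$ there, and Theorem~\ref{T:DSW} then gives $\rho^*M_1\subseteq M_1(G)$. By faithful flatness, $M_1(G)^N\subseteq J_1(G)$ would imply $M_1^N\subseteq J_1$.
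\end{proof}

\subsection{Equality at a Point}\label{S:local}
Let $\fp$ be a prime of $K[A]$, not necessarily maximal. Let $(\cO,\fm)$ be its local ring and $\kappa$ its residue field. Let $R\subseteq\kappa^E$ be the radical of $B$ at $\fp$, and let $r=\dim R$. Fix a splitting $B=S\perp U$ of $W\otimes\cO$. Choose a basis $w_1,\dots,w_r$ of the first summand that reduces to a union of bases of the blocks of $R$. This makes $S$ a block matrix. Let $\Xi$ be the $E\times r$ matrix $(X_e(w_i))$.

\begin{lemma}[Leading Terms of the Derivatives]\label{L:leading}
For $1\leq k<r$, the image of $J_k$ in $M_k\cO/\fm M_k$ is spanned by the elements
\[
\sum_{\abs I=\abs{I'}=k}(-1)^{\sum I+\sum I'}\det\Xi_{F,I}\,\det\Xi_{F,I'}\,\det S_{I^c,I'^c}\qquad(\abs F=k).
\]
Here subsets and complements are taken in $\{1,\dots,r\}$.
\end{lemma}
\begin{proof}
Expanding minors of $S$ along a row gives $M_{k-1}\subseteq\fm M_k$. So the derivatives of order less than $k$ contribute nothing. For $\abs F=k$, compute $\partial_F\Psi$ from~\eqref{eq:expansion} and~\eqref{eq:taylor} in a basis adapted to the splitting. The change of basis multiplies the result by a unit.

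A minor of $S\perp U$ vanishes unless it omits the same number $j$ of rows and of columns of $S$. In that case it is a multiple of a minor of $S$ of size $r-j$, so it lies in $M_j\cO$. Only the terms with $j=k$ survive modulo $\fm M_k$. Their sum is $\det U$ times the displayed element.
\end{proof}

\begin{theorem}[Criterion for Equality]\label{T:local}
Suppose that $K$ does not have characteristic two and that $r=k+1\geq2$. Let $\fd\subseteq\cO$ be the ideal generated by the entries of the diagonal blocks of $S$. Then
\[
J_k\cO+\fm M_k=\fd+\fm M_k.
\]
Consequently, $J_k=M_k$ at $\fp$ if and only if every entry of $S$ lies in $\fd$. This holds in particular when $R$ is connected.
\end{theorem}
\begin{proof}
The ideal $M_k\cO$ is generated by the entries of $S$. So $S$ induces a symmetric bilinear map
\[
b\colon R\times R\to M_k\cO/\fm M_k.
\]
The element of Lemma~\ref{L:leading} indexed by $F$ is $b(w_F,w_F)$, where $w_F$ is the reduction of
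\[
\sum_{i=1}^r(-1)^i\det\Xi_{F,\{i\}^c}\,w_i.
\]
If the $X_e$, $e\in F$, are dependent on $R$, then $w_F=0$. Otherwise, $w_F$ spans $R\cap\kappa^{E-F}$ by Cramer's rule. Up to scalars, the nonzero $w_F$ are therefore exactly the elementary vectors. Lemma~\ref{L:elementary} gives the formula, and Nakayama's lemma gives the criterion.
\end{proof}

\begin{corollary}[Tangent Spaces]
Let $K$ be algebraically closed, of characteristic other than two. At a closed point of corank $k+1$, the schemes defined by $J_k$ and $M_k$ have the same Zariski tangent space.
\end{corollary}
\begin{proof}
Use the normalized splitting. By Lemma~\ref{L:normal}(3), the entries of $S$ outside the diagonal blocks lie in $\fm^2$. Hence $J_k\cO+\fm^2=\fd+\fm^2=M_k\cO+\fm^2$.
\end{proof}

If we pass to the reduced singular locus before differentiating further, we recover every corank stratum exactly.
\begin{proposition}[Recovering the Strata]\label{P:recover}
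Let $K$ be algebraically closed, and let $1\leq k\leq m-1$. At each closed point of corank $k+1$, the ideal $M_k$ is generated by the derivatives of order at most $k-1$ of the polynomials vanishing on $\Sing X_W$.
\end{proposition}
\begin{proof}
By Theorem~\ref{T:DSW}, these polynomials form the ideal $M_1$. Differentiation maps $M_j$ into $M_{j+1}$, which gives one inclusion. For the other, use the normalized splitting, so that $\abs F=k+1$. Given $f,g\in F$, possibly equal, choose $T\subseteq F-\{f,g\}$ with $k-1$ elements. The minor of $S$ with rows $T\cup\{f\}$ and columns $T\cup\{g\}$ lies in $M_1\cO$. By Lemma~\ref{L:normal}(2), applying $\partial_T$ to it gives $\pm S_{fg}$.
\end{proof}

We can also describe the points at which $J_k=M_k$ for all $k$ at once.
\begin{proposition}[Equality in All Orders]\label{P:allk}
Let $K$ be algebraically closed of characteristic zero, and let $W$ be connected. For a point $a\in K^E$ of corank $r\geq2$, the following are equivalent:
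\begin{enumerate}
\item $J_k=M_k$ at $a$ for all $k$;
\item $J_1=M_1$ at $a$;
\item the forms $X_e^2$ span the space of symmetric bilinear forms on $\rad B(a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use the normalized splitting. Clearly (1) implies (2).

(2) $\Rightarrow$ (3): By Theorem~\ref{T:DSW}, $M_1\cO$ has grade three. When the submaximal minors of a symmetric matrix generate an ideal of grade three, J\'ozefiak~\cite{Joz} shows that their relations are generated by relations whose coefficients are linear in the entries. Hence the cofactors $\adj(S)_{fg}$, $f\leq g$, form a basis of $M_1\cO/\fm M_1$. By Lemma~\ref{L:leading}, the image of $J_1$ is spanned by the elements
\[
\sum_{f,g}X_e(w_f(a))X_e(w_g(a))\adj(S)_{fg}\qquad(e\in E).
\]
These span the whole space exactly when (3) holds.

(3) $\Rightarrow$ (1): By Lemma~\ref{L:normal}(3), the $S_{fg}$, $f\leq g$, are part of a system of formal coordinates at $a$. The ideal $J_k$ is unaffected by a change of coordinates or by multiplying $\Psi$ by a unit. So we may take $\Psi$ to be the determinant of a generic symmetric matrix $S$. For $k\leq r$, its derivatives of order $k$ span a nonzero $GL_r$-stable subspace of the span of the minors of size $r-k$. The latter is an irreducible representation~\cite{Pro}, so the two spans agree. For $k\geq r$, both ideals are the unit ideal.
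\end{proof}

\subsection{Equality at Generic Points}\label{S:generic}
By Theorem~\ref{T:closure}, the ideals $J_k$ and $M_k$ have the same minimal primes.

\begin{theorem}[The Range of Generic Equality]\label{T:range}
Suppose that $K$ does not have characteristic two.
\begin{enumerate}
\item If $1\leq k\leq4$, then for every configuration of dimension greater than $k$, the ideals $J_k$ and $M_k$ agree at each of their minimal primes.
\item For each $k\geq5$, there is a planar graph for which they differ at a minimal prime.
\item For each $k\geq2$, there is a planar graph for which neither ideal defines a generically reduced scheme.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
By faithful flatness, we may assume that $K$ is algebraically closed. Let $Z$ be an irreducible component of the zero set of $M_k$, and let $r\geq k+1$ be the least corank of $B$ on $Z$. Take the normalized splitting at a point of $Z$ that has corank $r$ and lies on no other component. By Lemma~\ref{L:normal}(2), varying one coordinate $A_f$, $f\in F$, gives a line whose general point has corank $r-1$. If $r>k+1$, this line would lie in $Z$. Therefore $r=k+1$.

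It follows that $S=0$ on $Z\cap\Omega$, and that the same $F$ and $w_f$ give the normalized splitting at each point of this set. Choose a dense open set $Z^\circ\subseteq Z\cap\Omega$ that meets no other component, and on which the support of each $w_f$ is constant. Fix $a\in Z^\circ$. It suffices to prove that $J_k=M_k$ at $a$.

Let $R_1$ be a block of $\rad B(a)$ of dimension $d\leq2$. Let $E_1$ be its support, and let $w_f(a)$, $f\in F_1$, be its basis. We claim that at $a$,
\begin{equation}\label{eq:claim}
S_{fg}\in\fd_1:=\langle S_{f'g'}\mid f',g'\in F_1\rangle\qquad\text{for all }f\in F_1,\ g\in F.
\end{equation}

First, the $X_e^2$, $e\in E_1$, span the symmetric forms on $R_1$. This is clear for $d=1$. For $d=2$, connectedness provides three coordinates that are pairwise independent on $R_1$, and their squares are independent. By Lemma~\ref{L:normal}(3), the $c=d(d+1)/2$ generators of $\fd_1$ have independent differentials at $a$, and these involve only the $dA_e$ with $e\in E_1$. So $\fd_1$ defines a scheme $Y'$ that is smooth of codimension $c$ at $a$. Its slice
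\[
Y=\{y\in Y'\mid y_e=a_e\text{ for }e\notin E_1\}
\]
is smooth at $a$, of codimension $c$ in $K^{E_1}$. Replace $Y$ by a small irreducible neighborhood of $a$ in $Y$.

Let $y\in Y$. For $g\in F-F_1$, the support of $w_g(a)$ misses $E_1$. So $w_g(a)$ lies in $\rad B(y)$, and row $g$ of $S(y)$ vanishes by Lemma~\ref{L:normal}(1). By symmetry and the definition of $Y$, we get $S(y)=0$. Thus $Y$ lies in the zero set of $M_k$, and after shrinking, $Y\subseteq Z^\circ$.

By the choice of $Z^\circ$, for $f\in F_1$ the vector $w_f(y)\in\rad B(y)$ is supported in $E_1$. It therefore lies in $\rad B(x)$ for every $x$ that agrees with $y$ on $E_1$. By Lemma~\ref{L:normal}(1) again, the rows of $S$ indexed by $F_1$ vanish on
\[
\big(Y\times K^{E-E_1}\big)\cap\Omega.
\]
This irreducible set contains $a$, lies in $Y'$, and has codimension $c$. Hence it is dense in $Y'$ near $a$. Since $Y'$ is reduced at $a$, claim~\eqref{eq:claim} follows.

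Finally, $r\leq5$, so at most one block has dimension three or more. Every entry of $S$ outside the diagonal blocks thus has its row or its column in a block of dimension at most two. By~\eqref{eq:claim}, that entry lies in $\fd$, and Theorem~\ref{T:local} applies.
\end{proof}

This argument stops as soon as there is room for two blocks of dimension three. The next proposition shows that the conclusion then fails.

\begin{proposition}[A Planar Family]\label{P:family}
Suppose that $K$ does not have characteristic two. Let $s\geq1$ and $k=3s-1$. There are a planar graph with $10s+1$ edges and a minimal prime of its ideal $M_k$ whose local ring $\cO$ and residue field $L$ satisfy
\begin{align*}
\cO/J_k\cO&\cong L[t_1,\dots,t_s]/\langle t_1^2,\dots,t_s^2\rangle,\\
\cO/M_k\cO&\cong L[t_1,\dots,t_s]/\langle t_1,\dots,t_s\rangle^2.
\end{align*}
These rings have lengths $2^s$ and $s+1$.
\end{proposition}

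\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=above:$c$] (c) at (0,1.4) {};
\node[v,label=below:$c'$] (d) at (0,-1.4) {};
\node[v,label=left:$v_1$] (v1) at (-1.3,0.6) {};
\node[v,label=left:$v_3$] (v3) at (-1.3,-0.6) {};
\node[v,label=right:$v_2$] (v2) at (1.3,0.6) {};
\node[v,label=right:$v_4$] (v4) at (1.3,-0.6) {};
\node[v,label=above:$o$] (o) at (0,0) {};
\draw (c)--(v1)--(v3)--(d)--(v4)--(v2)--(c);
\draw (v1)--(o)--(v3) (v2)--(o)--(v4);
\draw (c) .. controls (3.4,1.6) and (3.4,-1.6) .. (d);
\end{tikzpicture}
\end{center}
\caption{The graph $\Gamma$.}\label{F:gadget}
\end{figure}

\begin{proof}
Let $H$ consist of $s$ copies of the graph $\Gamma$ in Figure~\ref{F:gadget}, sharing the vertices $c,c'$ and the edge $cc'$. Drawing the $s$ hexagons side by side shows that $H$ is planar. We take $W=\Cut(H)$, so the graph of the statement is the dual of $H$.

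\emph{Coordinates.} Put $\eta=\varphi(c)-\varphi(c')$. In each copy, put $\gamma=\varphi(c')-\varphi(o)$ and $\omega_j=\varphi(v_j)-\varphi(o)$. These are coordinates on $W$. Let $x_1,x_2,x_3,x_4$ be the variables of the edges $cv_1$, $cv_2$, $c'v_3$, $c'v_4$. We suppress the index of the copy when possible. These four edges contribute
\[
x_1(\eta+\gamma-\omega_1)^2+x_2(\eta+\gamma-\omega_2)^2+x_3(\gamma-\omega_3)^2+x_4(\gamma-\omega_4)^2
\]
to $B$. The two triangles at $o$ contribute generic binary forms in $(\omega_1,\omega_3)$ and in $(\omega_2,\omega_4)$. By a linear change of the edge variables, absorb the terms $x_j\omega_j^2$ into these binary forms. In the same way, collect all multiples of $\eta^2$ into $z\eta^2$, where $z$ replaces the variable of $cc'$. On a dense open set, the binary forms can be written uniquely as
\[
\mu(\omega_3-\theta\omega_1)^2+y\omega_1^2,\qquad
\mu'(\omega_4-\theta'\omega_2)^2+y'\omega_2^2\qquad(\mu\mu'\neq0).
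\]

Let $\fp$ be the prime defined on this open set by the vanishing of $x_1,\dots,x_4$, $y$, and $y'$ in all copies. Its residue field $L$ is the rational function field in $z$ and all the $\mu,\theta,\mu',\theta'$. Its local ring $(\cO,\fm)$ is the localization at the origin of the polynomial ring over $L$ in the other $6s$ variables. Let $(\cO_i,\fn_i)$ be the corresponding local ring in the six variables of copy $i$.

\emph{The splitting.} Complete the squares in $\omega_3-\theta\omega_1$, in $\omega_4-\theta'\omega_2$, and in $\eta$. This gives a splitting at $\fp$ with
\[
S=\diag(Q_1,\dots,Q_s)-z^{-1}uu^T,
\]
where $u$ is the column formed by $u_1,\dots,u_s$. In the coordinates $(\omega_1,\omega_2,\gamma)$ of copy $i$,
\[
Q_i=\begin{pmatrix}
y&0&-x_1-\theta x_3\\
0&y'&-x_2-\theta'x_4\\
-x_1-\theta x_3&-x_2-\theta'x_4&\sigma
\end{pmatrix},\qquad
u_i=\begin{pmatrix}-x_1\\-x_2\\x_1+x_2\end{pmatrix},
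\]
with $\sigma=x_1+x_2+x_3+x_4-x_3^2/\mu-x_4^2/\mu'$. So the corank at $\fp$ is $3s=k+1$.

The radical is given by $\eta=0$, $\omega_3=\theta\omega_1$, and $\omega_4=\theta'\omega_2$. It is the direct sum of spaces $R_i$ of dimension three, one for each copy, with disjoint supports. The edge coordinates on $R_i$ include the two triples
\[
\omega_1,\ \gamma-\omega_1,\ \gamma-\theta\omega_1\qquad\text{and}\qquad
\omega_2,\ \gamma-\omega_2,\ \gamma-\theta'\omega_2.
\]
A decomposition of $R_i$ with disjoint supports would distribute the edge coordinates between two complementary subspaces of the dual. Each triple is pairwise independent and spans a plane, so that plane lies in one of the two subspaces. The two planes share $\gamma$ and together span the dual. Hence $R_i$ is connected, and the $R_i$ are the blocks.

\emph{The ideal of minors.} The linear parts of the five distinct nonzero entries of $Q_i$ vanish exactly on the line
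\[
y=y'=0,\quad x_3=-\frac{x_1}{\theta},\quad x_4=-\frac{x_2}{\theta'},\quad
\Big(1-\frac1\theta\Big)x_1+\Big(1-\frac1{\theta'}\Big)x_2=0.
\]
Neither $x_1$ nor $x_2$ is zero on this line. Let $\fq_i$ be the ideal of these five entries, and let $t_i$ be the variable $x_1$ of copy $i$. The five entries and $t_i$ form a regular system of parameters of $\cO_i$.

Let $\fd_i\subseteq\cO_i$ be generated by the entries of $Q_i-z^{-1}u_iu_i^T$. Five of these entries have the linear parts just considered. The quotient of $\cO_i$ by them is a discrete valuation ring in which $x_1$ and $x_2$ are uniformizers. The sixth entry is $-x_1x_2/z$, so $\fd_i$ has colength two. Since $\fd_i\subseteq\fq_i+\fn_i^2$, we conclude that
\[
\fd_i=\fq_i+\fn_i^2=\fq_i+\langle t_i^2\rangle.
\]
For $i\neq j$, the block $-z^{-1}u_iu_j^T$ has entries in $\fn_i\fn_j\cO$, and one of them is $-t_it_j/z$. With $\fq=\sum_i\fq_i\cO$, we obtain
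\begin{equation}\label{eq:ideals}
\fd=\fq+\langle t_1^2,\dots,t_s^2\rangle,\qquad
M_k\cO=\fq+\langle t_1,\dots,t_s\rangle^2.
\end{equation}
In particular, $\fp$ is a minimal prime of $M_k$.

\emph{The ideal of derivatives.} Up to a unit, $\Psi$ equals
\[
\det S=\prod_i\det Q_i-z^{-1}\sum_i\big(u_i^T\adj(Q_i)u_i\big)\prod_{j\neq i}\det Q_j.
\]
The entries of $Q_i$ and of $u_iu_i^T$ lie in $\fd$, so $\Psi\in\fd^{3s}$. A derivation maps $\fd^j$ into $\fd^{j-1}$. Hence $J_k\cO\subseteq\fd$, and Theorem~\ref{T:local} gives
\[
\fd=J_k\cO+(\fd\cap\fm M_k).
\]
By~\eqref{eq:ideals}, a minimal generating set of $\fd$ extends to one of $M_k\cO$. Thus $\fd\cap\fm M_k=\fm\fd$, and $J_k\cO=\fd$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:range}, (2) and (3)]
For $s=1$, Proposition~\ref{P:family} gives $k=2$, and both lengths equal $2$. For $s=2$, it gives $k=5$, and the lengths are $4$ and $3$.

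To increase $k$ by one, add a loop. The corank at $\fp$ is $k+1$, so $M_{k+1}$ is the unit ideal there. So is $J_{k+1}$, which has the same radical. At the prime $\fp+\langle A_0\rangle$, equation~\eqref{eq:loop} therefore gives
\[
J'_{k+1}=J_k+\langle A_0\rangle,\qquad M'_{k+1}=M_k+\langle A_0\rangle.
\]
The two quotient rings are unchanged, and the corank has increased by one. So the step can be repeated.
\end{proof}

\section{Conclusion}\label{S:conclusion}
The correspondence between multiplicity and corank extends from points to arcs. It determines the ideals of minors up to integral closure, with the optimal exponent two. As an equality of cycles, it holds for all configurations exactly up to multiplicity five. The positive results apply to both graph polynomials, because both are configuration polynomials~\cite{BEK,Pat}.

Two questions are not settled here. For a single $k\geq2$, our criterion for $J_k=M_k$ covers only the points of corank $k+1$, so we have not located all the embedded components of $J_k$. Also, as in~\cite{Pat}, the momenta are scalars. It would be interesting to know whether~\eqref{eq:main} has an analog for the second graph polynomial with vector momenta.

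\end{document}
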